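\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\wall}[4]{%
\foreach \y in {#3,...,#4}{\draw[gray](#1,\y)--(#2,\y);
  \node[left=3pt,font=\tiny] at (#1,\y){$\y$};}
\foreach \x in {#1,...,#2}{\node[below=3pt,font=\tiny] at (\x,#3){$\x$};
  \foreach \y in {#3,...,#4}{\pgfmathtruncatemacro{\p}{\x+\y+20}
    \ifnum\y<#4\relax\ifodd\p\relax\else\draw[gray](\x,\y)--(\x,\y+1);\fi\fi}}}
\newcommand{\inX}[1]{\foreach \x/\y in {#1}{\fill(\x,\y)circle(2.8pt);}}
\newcommand{\notX}[1]{\foreach \x/\y in {#1}{\draw[fill=white](\x,\y)circle(2.4pt);}}

\title{A Computer-Free Discharging Argument for\\ Identifying Codes in the Hexagonal Grid}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The least density of an identifying code in the hexagonal grid is unknown. Stolee obtained the lower bound $\frac{23}{55}\approx0.418182$ from a computer-generated discharging argument, and Salo and T\"orm\"a found a code of density $\frac{53}{126}\approx0.420635$. We raise the lower bound to $\frac{18}{43}\approx0.418605$. The proof uses no computer. It concentrates the shortage of charge on the faces that contain three isolated codewords, and repairs each such face through one distinguished neighbor.
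\end{abstract}

\section{Introduction}

A discharging argument bounds a global average by moving charge between nearby objects; see~\cite{CW} for a survey. It is the usual way to show that a set with prescribed local behavior cannot be too sparse in a grid.

A set $X$ of vertices in a graph is an \emph{identifying code} if the sets $N[v]\cap X$ are nonempty and pairwise distinct. Karpovsky, Chakrabarty, and Levitin~\cite{KCL} introduced these codes to locate faults in networks. In the hexagonal grid $G$, the \emph{density} of $X$ is
\[
\delta(X)=\limsup_{r\to\infty}\frac{|B_r(v)\cap X|}{|B_r(v)|},
\]
where $B_r(v)$ is the ball of radius $r$ about a fixed vertex. Table~\ref{tab} lists the bounds on the least possible density. The strongest previous lower bound is due to Stolee~\cite{St}, who found his rules by solving a large linear program. Some recent accounts~\cite{HJL,Sa} still quote the bound $\frac5{12}$ of Cukierman and Yu~\cite{CuY}, which was proved by hand.

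\begin{table}[h]
\centering\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|r|l|l|}\hline
&Lower bound&Upper bound\\\hline
Karpovsky, Chakrabarty, and Levitin~\cite{KCL}&$2/5=0.4$&$1/2=0.5$\\
Cohen, Honkala, Lobstein, and Z\'emor~\cite{CHLZ}&$16/39\approx0.410256$&$3/7\approx0.428571$\\
Cranston and Yu~\cite{CrY}&$12/29\approx0.413793$&\\
Cukierman and Yu~\cite{CuY}&$5/12\approx0.416667$&\\
Stolee~\cite{St}&$23/55\approx0.418182$&\\
Salo and T\"orm\"a~\cite{ST}&&$53/126\approx0.420635$\\\hline
\textbf{Theorem~\ref{main}}&$18/43\approx0.418605$&\\\hline
\end{tabular}
\caption{\label{tab}Bounds on the least density of an identifying code in the hexagonal grid.}
\end{table}

\begin{theorem}\label{main}
Every identifying code $X$ in the hexagonal grid has $\delta(X)\ge\frac{18}{43}$.
\end{theorem}

The proof is self-contained and does not use the computation in~\cite{St}. It does not determine the least density, which remains open.

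We follow Cranston and Yu~\cite{CrY} in treating the components of $G[X]$ as the chargeable objects. Our poor singletons, hubs, perfect clusters, and caps all occur, in slightly different language, in~\cite{CrY,CuY}. Faces are used to pass charge in~\cite{St}. Our contribution is the notion of a \emph{leading} singleton. It places the whole shortage on certain edges leaving the nontrivial components, and leaves only two kinds of three-vertex component in debt.

Section~\ref{grids} passes to a torus and describes the local configurations. Section~\ref{rules} assigns the charges and gives all rules but one. Section~\ref{critical} gives the last rule, and Section~\ref{final} checks the final charges.

\section{Grids, Density, and Configurations}\label{grids}

We take $V(G)=\mathbb Z^2$, join $(x,y)$ to $(x\pm1,y)$, and join $(x,y)$ to $(x,y+1)$ when $x+y$ is even. For $x+y$ even, $[x,y]$ denotes the face $\{x,x+1,x+2\}\times\{y,y+1\}$. Any directed path with two edges is mapped to any other by exactly one automorphism. We use this to change coordinates freely, reflections included, and call a choice of coordinates a \emph{frame}.

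The elements of $X$ are \emph{codewords}, and a codeword with no neighbor in $X$ is a \emph{singleton}. A non-codeword is \emph{private}, a \emph{link}, or a \emph{hub} if it has one, two, or three neighbors in $X$, respectively. A private vertex is \emph{owned} by its neighbor in $X$. A link \emph{joins} its two neighbors in $X$ and \emph{points at} the face containing them. Every identifying code has these properties:
\begin{itemize}\itemsep0pt
\item[(P1)] Each non-codeword has a neighbor in $X$.
\item[(P2)] A singleton owns no vertex, and any other codeword owns at most one.
\item[(P3)] No component of the subgraph induced by $X$ has exactly two vertices.
\end{itemize}
We use them constantly and without comment. For example, a non-codeword with two neighbors outside $X$ is owned by its third neighbor, which is not a singleton.

\begin{theorem}\label{torus}
Let $n\ge100$ be even. If a set $X$ in the torus $G/(n\mathbb Z)^2$ satisfies \textup{(P1)--(P3)}, then $|X|\ge\frac{18}{43}n^2$.
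\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{torus}]
Tile $\mathbb Z^2$ by $n\times n$ boxes. The boxes inside $B_r(v)$ cover all but $o(|B_r(v)|)$ of its vertices, so some box has at most $(\delta(X)+1/n)n^2$ codewords. Make the two outer layers of this box codewords, which adds at most $8n$, and wrap the box into a torus. Every private vertex of the new set was private before, with the same owner. Every component with at most two vertices was a component before. Hence (P1)--(P3) hold, and $\frac{18}{43}\le\delta(X)+9/n$. Let $n\to\infty$.
\end{proof}

From now on $X$ is as in Theorem~\ref{torus}.

\paragraph{Clusters.}
A \emph{cluster} is a component with at least three vertices, and an \emph{end} is a vertex of degree one in it. An \emph{exit} is an edge from a cluster vertex to a link or a hub. For a cluster, let $k$ be its number of vertices, $m$ its number of edges, and $j$ its number of vertices that own nothing. It has $2k-2m+j$ exits. It is \emph{perfect} if $k=3$ and $j=0$; then each end has one exit and the center has none. A face whose codewords are exactly three consecutive vertices is an \emph{elbow}. One whose codewords are exactly four consecutive vertices is an \emph{arc}.

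\paragraph{Pockets.}
Suppose that $(0,0)$ is an end, that it owns $(0,1)$, and that $(1,0),(\pm2,1)\in X$. We call $[0,0]$ a \emph{pocket} of the cluster of $(0,0)$. This cluster is not perfect, since either $(2,0)\in X$ and the pocket is an arc, or $(1,0)$ has an exit to $(2,0)$.

\paragraph{Caps.}
A \emph{cap} is a face with exactly two codewords, both singletons, that have a common neighbor. In a \emph{cap frame} the cap is $[-1,1]$ and the singletons are $(\pm1,2)$. Then $(\pm2,1)\in X$, and $(0,1)$ is owned by $(0,0)$. The cluster of $(0,0)$ is the \emph{sponsor} of the cap. The left \emph{side} of the cap has \emph{inner vertex} $(-1,2)$ and \emph{outer vertex} $(-2,1)$. It is \emph{closed} if $(-1,0)\in X$ and \emph{open} otherwise. The right side is symmetric.

An open side gives the sponsor a pocket. So a perfect sponsor, which we call a \emph{crown}, is $\{(-1,0),(0,0),(1,0)\}$. Its exits go to $(\pm2,0)$ and its ends own $(\pm1,-1)$. Hence $(0,-1)$ is owned by $(0,-2)$. See Figure~\ref{fig1}(a).

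\begin{figure}[t]
\centering
\begin{tabular}{ccc}
\begin{tikzpicture}[x=.52cm,y=.6cm]\wall{-3}{3}{-2}{2}
\inX{-1/0,0/0,1/0,-2/1,2/1,-1/2,1/2,0/-2}
\notX{-2/0,2/0,-1/1,0/1,1/1,0/2,-2/2,2/2,-2/-1,-1/-1,0/-1,1/-1,2/-1}
\end{tikzpicture}&
\begin{tikzpicture}[x=.52cm,y=.6cm]\wall{0}{6}{0}{4}
\inX{3/2,1/2,2/1,5/2,1/0}
\notX{2/2,3/1,1/1,4/2,2/0,0/2,2/3,4/3,4/1,3/0,0/1}
\end{tikzpicture}&
\begin{tikzpicture}[x=.52cm,y=.6cm]\wall{-3}{4}{-1}{3}
\inX{-1/0,0/0,1/0,-3/1,-1/2}
\notX{-3/0,-2/0,2/0,-2/1,-1/1,0/1,1/1,-1/-1,0/-1,1/-1,2/-1}
\end{tikzpicture}\\
(a) A crown&(b) The leading frame&(c) A mixed cluster
\end{tabular}
\caption{\label{fig1}Black vertices are codewords, white vertices are not, and the others are undetermined.}
\end{figure}

\paragraph{Triads.}
A singleton is \emph{rich} if it is adjacent to a hub. Otherwise it is \emph{poor}, and all its neighbors are links. A \emph{triad} is a face with three singletons, and it is \emph{poor} if all three are poor. A poor singleton $x$ lies on at most one triad. If it lies on one, its neighbor off the triad is its \emph{stem}. A stem that joins two singletons points at a cap.

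Let $x$ lie on a poor triad. The face that its stem points at contains one of the two other links at $x$. We say that $x$ \emph{looks at} the singleton joined to $x$ by that link. We call $x$ \emph{leading} if that singleton does not look at $x$.

\begin{lemma}\label{triad}
A poor triad has three leading singletons or exactly one. In the second case, either the stems of the other two both join them to cluster vertices, or these two are the inner and outer vertices of a closed side. The inner and outer vertices of a closed side are never leading.
\end{lemma}

\begin{proof}
Either the three singletons look at one another cyclically, or exactly two look at each other. If $(-2,1)$ and $(-1,2)$ look at each other, then $(-1,0),(1,2)\in X$ and $(0,1)\notin X$. By symmetry we may assume $(0,0)\in X$. Then $(-1,0)$ is a cluster vertex, and if $(1,2)$ is a singleton then $[-1,1]$ is a cap. Conversely, if the inner or outer vertex of a closed left side lies on a poor triad, that triad is $[-3,1]$, and the two vertices look at each other.
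\end{proof}

An exit is \emph{leading} if it goes to the stem of a leading singleton, and \emph{ordinary} otherwise. Only the stem of a singleton on a poor triad can be adjacent to a cluster vertex. This gives the following test.

\begin{observation}\label{ord}
An exit is ordinary if it goes to a hub, or to a link joining two cluster vertices, or to a neighbor of a singleton that has a second neighbor adjacent to a cluster vertex.
\end{observation}

In the \emph{leading frame} of a leading singleton, it is $(3,2)$, its triad is $[1,1]$, and its stem $(4,2)$ joins it to $(5,2)$. Since $(2,1)$ does not look at $(3,2)$, we have $(1,0)\in X$. The vertices $(2,0)$, $(3,0)$, $(4,1)$, $(2,3)$, $(4,3)$ are not in $X$; see Figure~\ref{fig1}(b).

\begin{lemma}\label{lead}
The following hold in the leading frame.
\begin{itemize}\itemsep0pt
\item[(a)] If $(5,1)\notin X$, then $(4,1)$ is owned by the end $(4,0)$, and $(5,0)\in X$.
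\item[(b)] If $(5,1)$ owns $(4,1)$, then $(5,0)$ is a cluster vertex. In particular, $(6,1)$ does not own $(6,0)$.
\item[(c)] If $(5,3)\notin X$ and $(5,4)\in X$, then $[3,3]$ is a pocket of the cluster of $(3,3)$.
\end{itemize}
\end{lemma}

\begin{proof}
In (a), the only possible neighbor of $(4,1)$ in $X$ is $(4,0)$, and the only possible neighbor of $(4,0)$ in $X$ is $(5,0)$. In (b), the vertices $(4,0)$, $(3,0)$, $(4,1)$ are not in $X$, so $(5,0)$ owns $(4,0)$. In (c), $(3,3)$ owns $(4,3)$ and is an end with neighbor $(3,4)\in X$. Also $(3,2),(5,4)\in X$.
\end{proof}

\section{Charge Assignment and Discharging Rules}\label{rules}

Give charge $-4$ to each singleton, $18$ to each hub, and
\[
18(2m-k+j)-4k
\]
to each cluster. All other non-codewords start with $0$. A perfect cluster has charge $6$.

Let $h$ be the number of hubs. There are $\sum(k-j)$ private vertices, where sums run over clusters. Counting the edges between $X$ and its complement gives
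\[
3|X|-2\sum m=2(n^2-|X|)-\sum(k-j)+h.
\]
Thus $5|X|-2n^2=h+\sum(2m-k+j)$, and the total charge is $86|X|-36n^2$. To prove Theorem~\ref{torus}, we move charge until nothing is negative. The three singletons of a poor triad pool their charge.

\subsection{Paying the singletons}

\begin{itemize}
\item[\textbf{R1.}] A hub adjacent to $c$ cluster vertices gives $6+3c$ to each adjacent singleton.
\item[\textbf{R2.}] For each exit to a link, the cluster gives the link $9$ if the exit is leading and $3$ otherwise. If the link is adjacent to a singleton, it passes this amount to the singleton.
\item[\textbf{R3.}] On an open side of a cap, the sponsor gives the inner vertex $9$ if that vertex is leading and $3$ otherwise. On a closed side with a poor inner vertex and outer vertex $u$, the inner vertex receives
\begin{itemize}\itemsep0pt
\item $2$ from the cluster of $u$, if $u$ is a cluster vertex;
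\item $3$ from $u$, if $u$ is a rich singleton;
\item $2$ from $u$, if $u$ is a poor singleton on no triad.
\end{itemize}
\item[\textbf{R4.}] (a) On a triad, each rich singleton gives $1$ to each poor singleton. (b) If exactly one is rich and the other two are the inner and outer vertices of a closed side, the rich one gives the inner vertex $3$ more.
\end{itemize}

After R1 and R2, each non-codeword holds $6$ for each pair of cluster vertices adjacent to it. We call this amount a \emph{voucher} of the face containing that pair, located \emph{at} the non-codeword.

\begin{lemma}\label{rich}
After \textup{R1--R3} and \textup{R4(a)}, each rich singleton $g$ has nonnegative charge. It has at least $3$ if, in some frame, $g=(-3,2)$, the vertex $(-4,2)$ is a hub, $(-3,1)$ is a link joining $g$ to $(-2,1)$, and $(-3,0)\notin X$.
\end{lemma}

\begin{proof}
The vertex $g$ receives at least $6$, plus $3$ for each exit that goes to a neighbor of $g$. Each payment by $g$ under R3 corresponds to a different such exit, namely the one from $(-1,0)$ to $(-2,0)$ in the cap frame. It pays at most $2$ under R4(a). This proves the first claim.

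In the stated frame, $(-5,2)\in X$ and $(-4,1)\notin X$. If $(-5,2)$ is a singleton, then $[-5,1]$ is a cap. Its side at $g$ is open because $(-3,0)\notin X$, so $g$ receives $3$ more. Otherwise the exit from $(-5,2)$ to $(-4,2)$ corresponds to no payment. Indeed, the cap for such a payment would be $[-4,0]$, with $(-3,0)\in X$.
\end{proof}

\begin{lemma}\label{single}
After \textup{R4}, all poor triads and all singletons outside poor triads have nonnegative charge.
\end{lemma}

\begin{proof}
When R4(b) applies, the cap frame satisfies the hypothesis of Lemma~\ref{rich}. So rich singletons are nonnegative.

A leading singleton receives $9$, either by R2 or, by Lemma~\ref{triad}, from an open side. By the same lemma, a poor triad receives at least $27$ or at least $9+3$. It needs $12$ and has paid nothing.

Let $x$ be a poor singleton on a triad that is not poor. It receives at least $1$ by R4(a). It receives $3$ on account of its stem by R2, R3, or R4(b), and it pays nothing.

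Finally, let $x$ be a poor singleton on no triad. Its links are of three kinds.
\begin{itemize}\itemsep0pt
\item A link to a cluster vertex brings $3$. Of this, $x$ may pay $2$ as the outer vertex of the closed side containing that cluster vertex.
\item A link pointing at a cap brings at least $2$ by R3.
\item A link to a singleton may instead point at a face whose third codeword is a cluster vertex. It brings nothing.
\end{itemize}
There is at most one link of the third kind, since $x$ has no adjacent hub. If there is one, the other link of $x$ on that face brings a full $3$, and the remaining link brings at least $1$. If there is none and $x$ pays something, then $x$ has a link to a singleton and keeps at least $1+1+2$. Otherwise $x$ keeps at least $6$.
\end{proof}

\subsection{Repaying the perfect clusters}

Suppose that a face has two adjacent non-codewords whose other neighbors on the face are cluster vertices, and that at least one of its remaining two vertices is a codeword. To \emph{draw on} this face is to take $6$ as follows. If exactly one of the remaining vertices is a codeword, take the voucher of the face at the other. If both are, the face is an arc, and its cluster pays $6$.

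A perfect cluster $\{(-1,0),(0,0),(1,0)\}$ is \emph{mixed} if exactly one of $(\pm1,-1)$ is private. Crowns are not mixed.

\begin{itemize}
\item[\textbf{R5.}] A perfect cluster $K$ that is not mixed takes $6$ for each leading exit. Use the leading frame.

(a) If $(5,1)\in X$, then $K=\{(5,2),(5,1),(6,1)\}$ and $(5,1)$ owns $(4,1)$. By Lemma~\ref{lead}(b), $[4,0]$ has a voucher at $(6,0)$, and $K$ takes it.

(b) Otherwise $(6,2)$ is the center and $(5,3)\notin X$. If $(6,3)\notin X$, then (P1) gives $(5,4)\in X$. If $(6,3)\in X$, then it has an exit to $(5,3)$, since $K$ is not mixed, and again $(5,4)\in X$. By Lemma~\ref{lead}(c), $[3,3]$ is a pocket. Its cluster pays $K$ the amount $6$.
\end{itemize}

For a mixed cluster, choose the frame in which $(1,0)$ owns $(1,-1)$. Then $(-1,0)$ owns $(-2,0)$, and the exits go to $(-1,-1)$ and $(2,0)$. It follows that $(-3,1)$ owns $(-2,1)$ and $(-1,2)$ owns $(-1,1)$; see Figure~\ref{fig1}(c). In particular, $(-2,2)$ or $(0,2)$ is a codeword.

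\begin{itemize}
\item[\textbf{R6.}] Every mixed cluster $K$, with or without leading exits, collects charge as follows.

\emph{Case 1: $(2,1)\notin X$.} Then $(1,2)$ owns $(1,1)$, $(3,1)$ owns $(2,1)$, and $(3,0)\in X$.
\begin{itemize}\itemsep0pt
\item[(a)] If $(4,1)\notin X$, then $[1,1]$ is a pocket of the cluster of $(3,1)$, which pays $K$ the amount $9$. In addition, $K$ takes the voucher of $[1,1]$ if $(2,2)\notin X$. It draws on $[-3,1]$ if $(2,2)\in X$ and $(0,2)\notin X$. If $(0,2),(2,2)\in X$, the cluster of $(3,1)$ has at least six vertices, and it pays $15$ in place of $9$. In each case $K$ collects $15$.
\item[(b)] If $(4,1)\in X$ and $(3,2)\notin X$, then $[2,0]$ is a pocket of the cluster of $(3,1)$, which pays $K$ the amount $6$.
\item[(c)] If $(4,1),(3,2)\in X$, then $K$ draws on $[1,1]$.
\end{itemize}
\emph{Case 2: $(2,1)\in X$.}
\begin{itemize}\itemsep0pt
\item[(a)] If $(-2,2)\in X$, then $K$ draws on $[-3,1]$.
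\item[(b)] If not, and $(2,1)$ is a cluster vertex, then $K$ takes the voucher of $[0,0]$ at $(2,0)$.
\item[(c)] Otherwise $(2,1)$ is a singleton, so $(1,2)\in X$ and $[-1,1]$ is an elbow. Its cluster pays $K$ a \emph{toll} of $6$.
\end{itemize}
\end{itemize}

\begin{lemma}\label{mixed}
If the exit of a mixed cluster to $(2,0)$ is leading, then $(3,0)$ is a singleton and Case~\textup{1(a)} holds. A perfect cluster that pays a toll is mixed and has no leading exit.
\end{lemma}

\begin{proof}
If the leading singleton were $(2,1)$, Lemma~\ref{lead}(b) would give $(-2,1)\in X$. So it is $(3,0)$, and Case~1 holds. Its neighbor $(4,0)$ is adjacent to no cluster vertex, so $(4,1)\notin X$.

A perfect cluster paying a toll is $\{(-1,2),(0,2),(1,2)\}$. It owns $(-1,1)$ and has an exit to $(1,1)$, so it is mixed. That exit is ordinary by Observation~\ref{ord}. Its other exit goes to $(-2,2)$. By the first claim, this could be leading only if $(-3,2)$ were a singleton, but $(-3,1)\in X$.
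\end{proof}

\section{Clusters with Three Leading Exits}\label{critical}

A cluster is \emph{critical} if $k=3$, $j=1$, and all three exits are leading. It starts with $24$ and pays $27$ under R2. The last rule repays it.

\begin{lemma}\label{crit}
In a suitable leading frame, a critical cluster is $M=\{(5,1),(5,2),(6,2)\}$, and $(4,1)$ is the stem of the leading singleton $(4,0)$.
\end{lemma}

\begin{proof}
Suppose that an end has two exits. Take the leading frame of the one that lies on the face containing the whole cluster. By Observation~\ref{ord}, its singleton is off that face. So the cluster is $\{(5,2),(6,2),(6,3)\}$, and the second exit of $(5,2)$ goes to $(5,1)$. A singleton reached by this exit must be $(6,1)$. By Lemma~\ref{lead}(a), its neighbor $(6,0)$ is adjacent to the cluster vertex $(5,0)$. So the exit is ordinary, a contradiction.

Hence the center has an exit, and we take its leading frame. Suppose that $(5,1)$ owns $(4,1)$. Its exit goes to $(6,1)$, and $(6,0)$ is not a singleton by Lemma~\ref{lead}(b). The other possible singleton is $(7,1)$, whose neighbor $(7,2)$ is adjacent to $(6,2)$. Again the exit is ordinary. So the exit of $(5,1)$ goes to $(4,1)$.
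\end{proof}

We need two ways of taking $3$ near a crown. Both are described in the cap frame.

\paragraph{Probes.}
Suppose that $(0,2)$ and $(2,3)$ are links and $(4,3)\notin X$. Then $(2,2)$ joins the poor singleton $(1,2)$ to $(3,2)$. To \emph{probe} the right side is to take $3$ from the first available source in this list.
\begin{itemize}\itemsep0pt
\item[(i)] If $(2,0)$ is a hub, the crown pays.
\item[(ii)] If $(2,1)$ is a cluster vertex, use the voucher of $[0,0]$ at $(2,0)$.
\item[(iii)] If $(3,2)$ is a cluster vertex, its cluster pays. We book the payment on its exit to $(2,2)$.
\item[(iv)] If $(3,1)$ is a hub, the singleton $(2,1)$ pays.
\end{itemize}
In (iv), Lemma~\ref{rich} applies with hub $(3,1)$, link $(2,0)$, and non-codeword $(2,-1)$. If no source is available, the probe \emph{fails}. Then $[1,1]$ is a poor triad, $(3,2)$ is leading, and the frame is its leading frame.

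\paragraph{Refunds.}
Suppose that $g=(2,-2)\in X$ and $(1,-2),(3,0)\notin X$. If $g$ is a cluster vertex, a \emph{refund} takes $3$ from the voucher of $[0,-2]$ at $(1,-2)$. If $g$ is a singleton, a refund takes $3$ from $g$. In this case we require that
\begin{equation}\label{req}
(3,-3)\in X,\text{ and either $(3,-1)$ is a singleton or $(3,-3)$ is a cluster vertex.}
\end{equation}

\begin{lemma}\label{refund}
A singleton $g$ that is eligible for a refund is not the outer vertex of a closed side with a poor inner vertex. It has charge at least $3$ after \textup{R4}, and it is eligible in only one frame.
\end{lemma}

\begin{proof}
The link $(2,-1)$ joins $g$ to $(3,-1)$. A poor inner vertex would be $(3,-1)$ or $(3,-3)$. In the first case the sponsor would contain the non-codeword $(0,-1)$. In the second it would contain $(3,-1)$, contrary to~\eqref{req}. So $g$ pays nothing under R3.

If $g$ is poor, its links point at three different faces. By the proof of Lemma~\ref{single}, it receives at least $3+2+2$. If $g$ is rich, it receives at least $9$ and pays at most $2$ under R4(a). It pays nothing under R4(b), since no two of its links point at the same face.

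A refund frame is determined by $g$ and the face that plays the role of $[0,-2]$. If $[2,-2]$ played this role in a second frame, then $(3,-1)$ would be a cluster vertex owning $(4,-1)$. This is impossible because $(2,-1),(3,0)\notin X$. If $[1,-3]$ played this role, then $[0,-2]$ would play the role of $[2,-2]$ in the second frame, and the same argument would apply.
\end{proof}

\begin{figure}[t]
\centering
\begin{tabular}{cc}
\begin{tikzpicture}[x=.52cm,y=.55cm]\wall{-2}{7}{-3}{5}
\inX{5/1,5/2,6/2,3/2,2/1,1/2,4/0,3/-1,5/-1,5/3,3/3,4/4,1/0,-1/2,2/-2,6/-2,1/3,3/5}
\notX{4/2,4/1,6/1,7/2,6/3,2/2,3/1,1/1,0/2,2/0,3/0,5/0,4/-1,2/-1,6/-1,4/3,5/4,3/4,2/3,4/5,0/1,4/-2,2/4,1/-2}
\end{tikzpicture}&
\begin{tikzpicture}[x=.52cm,y=.55cm]\wall{-5}{6}{-3}{3}
\inX{-1/0,0/0,1/0,-2/1,2/1,-1/2,1/2,-3/2,3/2,5/2,-4/3,0/-2,-2/-2,-3/-1,-4/0,-5/-1}
\notX{-2/0,2/0,-3/0,3/0,-1/1,0/1,1/1,-3/1,3/1,4/1,0/2,-2/2,2/2,-4/2,4/2,2/3,4/3,-2/-1,-1/-1,0/-1,1/-1,2/-1,-4/-1,-5/0,-4/-2}
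\end{tikzpicture}\\
(a) After Step 2&(b) After Step 4, in the new frame
\end{tabular}
\caption{\label{fig2}The two frames used in R7.}
\end{figure}

\noindent\textbf{R7.} A critical cluster $M$ goes through the following steps, starting in the frame of Lemma~\ref{crit}. It stops as soon as it has collected something.

\medskip\noindent\emph{Step 1.}
If $(5,3)\notin X$, then (P1) gives $(5,4)\in X$, and $[3,3]$ is a pocket by Lemma~\ref{lead}(c). Its cluster pays $M$ the amount $6$. Otherwise the three leading singletons are $(3,2)$, $(4,0)$, $(5,3)$. They lie on the triads $\Delta_1=[1,1]$, $\Delta_2=[3,-1]$, $\Delta_3=[3,3]$.

\medskip\noindent\emph{Step 2.}
If some $\Delta_i$ has three leading singletons, or has two non-leading singletons joined to cluster vertices, take $3$ from it. Otherwise, by Lemma~\ref{triad}, each $\Delta_i$ contains the inner and outer vertices of a closed side. If one of the three sponsors is not perfect, it pays $3$, booked on its exit toward that outer vertex.

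We may now assume that the sponsors are crowns $C_1,C_2,C_3$; see Figure~\ref{fig2}(a). The center of $C_1$ is $(0,0)$ or $(-1,1)$, that of $C_2$ is $(3,-2)$ or $(5,-2)$, and that of $C_3$ is $(1,4)$ or $(2,5)$. According to the position of $C_2$, the codeword $(2,-2)$ either owns $(1,-2)$ or is a singleton. In both cases $(1,-2)\notin X$.

\medskip\noindent\emph{Step 3.}
Suppose that $C_1$ has center $(0,0)$, so that the frame is a cap frame for it. Then $(0,-2)\in X$ and $(1,-2)$ is not private. Hence $C_2$ has center $(5,-2)$, and its second side has inner vertex $(2,-2)$ and outer vertex $(3,-3)$. If $(3,-3)$ is a cluster vertex, take $3$ from the voucher of $[3,-3]$ at $(4,-3)$. Otherwise take a refund from $(2,-2)$. This is allowed, since $(3,-1)$ is a singleton.

\medskip\noindent\emph{Step 4.}
Now $C_1=\{(-1,2),(-1,1),(-2,1)\}$, and $(-1,2)$ owns $(-2,2)$. So $(-2,3)\notin X$. If $C_3$ had center $(1,4)$, then $(-2,3)$ would own $(-1,3)$. Hence its center is $(2,5)$.

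Probe the side of $C_3$ with inner vertex $(1,3)$. This is allowed because $(2,3)$ and $(0,2)$ are links and $(-2,2)\notin X$. If the probe fails, probe the side of $C_1$ with inner vertex $(1,0)$. This is allowed because $(2,0)$ and $(2,-1)$ are links and $(1,-2)\notin X$.

If both probes fail, pass to the cap frame of $C_1$ in which $\Delta_1=[-3,1]$; see Figure~\ref{fig2}(b). The old vertices $(-1,3)$ and $(-3,3)$ become $(-3,-1)$ and $(-2,-2)$. The failures tell us that $(3,2)$ and $(-3,-1)$ are leading singletons, whose stems join them to $(5,2)$ and $(-2,-2)$. Also $(\pm3,0)$, $(4,1)$, $(-4,-2)$ are not in $X$.

\medskip\noindent\emph{Step 5.}
If $(-1,-2)\notin X$, take a refund in the mirror-image frame, with $g=(-2,-2)$. If $g$ is a singleton, then $(-4,-2)\notin X$ forces $(-3,-3)\in X$. Since $(-3,-1)$ is a singleton, \eqref{req} holds.

\medskip\noindent\emph{Step 6.}
Suppose that $(2,-2)\notin X$. Then $(3,-1)$ owns $(2,-1)$, we have $(4,-1)\in X$, and $(3,0)$ joins $(3,-1)$ to $(4,0)$.
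\begin{itemize}\itemsep0pt
\item[(a)] If $(4,0)$ is a cluster vertex, then $(5,0)\in X$. Take $3$ from the voucher of $[3,-1]$ at $(3,0)$.
\item[(b)] Otherwise $(4,1)$ joins the singleton $(4,0)$ to the cluster vertex $(5,1)$. If $(5,0)$ is also adjacent to a cluster vertex, take $3$ from $(4,0)$.
\item[(c)] In the remaining case $(6,0)$ is a singleton. The cluster of $(5,1)$ pays $3$, booked on its exit to $(4,1)$.
\end{itemize}

\noindent\emph{Step 7.}
Now $(2,-2)\in X$. If $(1,-2)$ is a link and $(3,-3)$ is a cluster vertex, take a refund.

\medskip\noindent\emph{Step 8.}
Otherwise the cluster containing the elbow $[-2,-2]$ pays $M$ a \emph{tax} of $3$. After the change of frame $(x,y)\mapsto(x+1,-2-y)$, a taxed cluster satisfies the following.
\begin{itemize}
\item[(T)] It contains $(-1,0)$, $(0,0)$, $(1,0)$. Its exit to $(-1,-1)$ is leading, and $(1,0)$ owns $(1,-1)$. We have $(3,0)\in X$, and if $(2,0)$ is a link then $(4,1)$ is not a cluster vertex.
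\end{itemize}

So $M$ always collects at least $3$.

\begin{observation}\label{once}
Each side of a crown is used at most once for a probe or for the voucher in Step~3. Each of Steps~6 and~8 is carried out at most once in each frame, and at most one refund is taken in each frame.
\end{observation}

\begin{proof}
After Step~2, each $\Delta_i$ has exactly one leading singleton, and so determines $M$. This proves everything except the claim about refunds. Steps~3 and~5 take a refund on the side of $\Delta_1$, so they cannot both occur in one frame. Step~7 takes a refund on the other side. In the frame of its refund, $(4,3)\notin X$ and $(3,-3)$ is a cluster vertex. In the frame of a refund from Step~5 we have $(4,3)\in X$, and in that of a refund from Step~3 the vertex $(3,-3)$ is a singleton.
\end{proof}

\section{The Final Charges}\label{final}

Consider a pocket, an arc, or a face with three codewords whose voucher is used. Such a face has exactly one edge with no codeword. The other face containing that edge is its \emph{partner}.

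\begin{lemma}\label{others}
Non-codewords, poor triads, and singletons outside poor triads end with nonnegative charge.
\end{lemma}

\begin{proof}
Vouchers of faces with two codewords are used only for refunds. Vouchers of faces with at least four codewords are used only in Step~6(a). A voucher fixes the frame up to exchanging its two cluster vertices, so it is used at most twice, for $3$ each time.

A voucher of a face with three codewords can be used in four ways.
\begin{itemize}\itemsep0pt
\item In R5(a). The partner has one codeword, and the taker has two vertices on the face.
\item In R7. The partner is a cap, and Observation~\ref{once} applies.
\item In Case~2(b) of R6. The partner has two adjacent codewords, and the taker has two vertices on the face.
\item Elsewhere in R6. The taker has exactly two vertices on the partner, and they are adjacent.
\end{itemize}
Each way occurs at most once, and only the last two could occur together. Suppose they do, and use the frame of Case~2(b). The second taker has the end $(-1,2)$, which owns its neighbor $(-1,1)$ on the partner $[-1,1]$. In the frame of the second taker, the partner is therefore $[-2,0]$ and the face drawn on is $[-3,1]$. Rule R6 draws on that face only if $(-2,2)\in X$. But this vertex is the non-codeword $(2,0)$ of the first frame. So no voucher is overspent.

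A triad with three leading singletons has $15$ left after R4 and pays at most $9$ in Step~2. Any other triad that pays in Step~2 has at least $3$ left and pays once.

A singleton can pay under R7 in a probe of type (iv), in a refund, or in Step~6(b). In the first case it has one hub, one link to a cluster vertex, and one link to a singleton. These determine the frame and exclude R4(b), so Lemma~\ref{rich} covers the payment. It gives no refund, by Lemma~\ref{refund}, and that lemma covers the second case.

In Step~6(b), the singleton $(4,0)$ has no link to a singleton. It has received at least $9$ and paid nothing. Exactly one face at $(4,0)$, namely $[2,0]$, contains no codeword at distance two from it. A singleton giving a refund lies on no such face. This face also determines the frame, because $(2,0)$ is adjacent to a cluster vertex and $(3,1)$ is not. So $(4,0)$ pays only once.
\end{proof}

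\begin{lemma}\label{perfect}
Perfect clusters end with nonnegative charge.
\end{lemma}

\begin{proof}
A perfect cluster starts with $6$ and has no pocket or arc. Besides R2, it can pay only a toll, a tax, or a probe of type (i). In such a probe it pays $3$ for an exit to a hub, which cost nothing under R2. A perfect cluster paying a toll or a tax is mixed, by Lemma~\ref{mixed} and (T). So R5 balances every perfect cluster that is not mixed.

Let $K$ be mixed. Its elbow determines the frame of a toll or tax, so it pays each at most once. It collects at least $6$. If it has no leading exit, it pays at most $3+3+6$. Otherwise it pays no toll. In Case~1(a) it has $21$ and pays at most $9+9+3$. In the other cases its exit to $(2,0)$ is ordinary by Lemma~\ref{mixed}, so without a tax it pays at most $9+3$. With a tax, (T) shows that $(2,0)$ is a hub, since a link would put us in Case~1(a). Then $K$ pays $9+0+3$.
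\end{proof}

It remains to treat a cluster $L$ that is not perfect. Besides R2, it pays for pockets and arcs, it pays taxes, and it makes the following \emph{extra} payments. Each extra payment is booked on an exit from a vertex $v\in L$ to a link $e$ that joins $v$ to a singleton $x$.
\begin{itemize}\itemsep0pt
\item[(E1)] It pays $2$ under R3, where $v$ is an outer vertex and $x$ is the inner vertex.
\item[(E2)] It pays $3$ in Step~2, where $x$ is an outer vertex on a poor triad.
\item[(E3)] It pays $3$ in a probe of type (iii) or in Step~6(c). Here $v$ has two exits, both on a face with two singletons.
\item[(E4)] It pays a toll. We book $3$ on the exit to $(1,1)$, in the frame of R6, and $3$ on the elbow.
\end{itemize}
Taxes are booked on elbows. The \emph{cost} of an exit is its R2 payment plus what is booked on it.

\begin{lemma}\label{book}
\begin{itemize}\itemsep0pt
\item[(a)] An exit carries at most one extra payment, and only if it is ordinary. So a leading exit costs $9$, an ordinary exit at most $6$, and an exit to a hub $0$.
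\item[(b)] At most $3$ is booked on an elbow.
\item[(c)] At most $9$ is paid for a pocket or an arc, except that $15$ may be paid for an arc when $k\ge6$.
\item[(d)] Suppose that $L$ pays for a pocket $[0,0]$ that is not an arc. Then its exit to $(-1,0)$ costs at most $3$, and its exit from $(1,0)$ to $(2,0)$ is ordinary.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The singleton $x$ lies on a poor triad only in (E2), and there it is not leading by Lemma~\ref{triad}. Let $e'$ be the third neighbor of $e$. It is a link in (E3) and private in (E1) and (E4). The face through $x,e,e'$ is a cap in (E1) but not in (E4). In (E3), the neighbor of $x$ off the face mentioned there joins $x$ to a singleton in a probe, and to a cluster vertex in Step~6(c). So the exit determines the kind of payment. It also determines the frame, and hence the recipient.

(b) For both a toll and a tax, one of the two non-codewords next to the path on the elbow is private, and the other is a link. This determines the frame. The exit to the link is ordinary for a toll and leading for a tax.

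(c) The partner determines the recipient. Either it is a cap, or the recipient is the unique cluster with two adjacent vertices on it. No recipient is paid twice for the same face. In R5(b) this holds because $(6,3)$ is not a link, so a second exit cannot give the same pocket.

(d) Here $(1,-1)\in L$. If $(-1,0)$ joins $(0,0)$ to a singleton, that singleton is $(-1,-1)$, because $(-2,1)\in X$. Its neighbor $(0,-1)$ is adjacent to $(1,-1)$. So the exit is ordinary, and (E2) is impossible. Payment (E3) is impossible because $(0,0)$ owns a vertex. In (E1) and (E4), the second neighbor of $v$ on the face through $v,e,e'$ is not private, whereas here it is the private vertex $(0,1)$.

The exit to $(2,0)$ can be leading only if $(2,1)$ is a leading singleton. If the payment is under R3, then $(2,1)$ is the outer vertex of a closed side. For the other pocket payments, $(2,1)$ is a cluster vertex or its neighbor $(1,1)$ is adjacent to the recipient cluster. In all cases the exit is ordinary.
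\end{proof}

\begin{lemma}\label{large}
If $(k,j)$ is not $(3,0)$, $(3,1)$, or $(4,0)$, then the cluster ends with nonnegative charge.
\end{lemma}

\begin{proof}
For each pocket that is not an arc, add $6$ to the cost of the first exit in Lemma~\ref{book}(d) and $3$ to the cost of the second. The first exit belongs to only one pocket. The second belongs to two pockets only if it goes to a hub. So every exit now costs at most $9$. After paying for its exits, the cluster has at least
\[
R=18(2m-k+j)-4k-9(2k-2m+j)=54m-40k+9j .
\]
Let $c$ be the number of paths with two edges in the cluster. A vertex of degree three owns nothing, so $c\le2m-k+j$. Each such path lies on one face. An elbow contains one of them, and an arc contains two.

If $k\ge6$, elbows and arcs cost at most $\frac{15}2c$. Since $m\ge k-1$, we have $R-\frac{15}2c\ge\frac{13}2k-39\ge0$. If $k=5$, they cost at most $\frac92(3+j)$, and $R=16+9j$. If $k=4$ and $j\ge1$, there is one arc and no elbow, or there are at most three elbows and no arc. They cost at most $9$, and $R\ge11$. If $k=3$ and $j\ge2$, they cost at most $3$, and $R\ge6$.
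\end{proof}

\begin{lemma}\label{four}
A cluster $L$ with $k=4$ and $j=0$ ends with nonnegative charge.
\end{lemma}

\begin{proof}
The cluster is a path with charge $20$ and one exit at each end. It pays no tax, since (T) would force $(2,0),(3,0)\in L$ and hence $k\ge5$. Each of its pockets is an arc. If it pays for no arc, it pays at most $9$ for each exit, including any whole toll.

So suppose that $L$ lies on an arc and pays for it. It has no elbow, and (E3) is impossible since $j=0$. Payment (E2) is also impossible. In its cap frame, $(-1,0)$ would be an end, so $(0,0)$ and $(1,0)$ would have degree two. As $(2,0)$ cannot be private, $(2,0)$ and $(2,1)$ would both lie in $L$, giving $k\ge5$. Hence an ordinary exit costs at most $5$.

Suppose that the arc is a pocket $[0,0]$. If the exit to $(-1,0)$ were leading, its singleton would be $(-1,-1)$. By Lemma~\ref{lead}(b), $(2,0)$ would then own nothing. So this exit is ordinary, and a payment of at most $6$ gives a total of at most $6+5+9$. A payment of $9$ occurs only under R3 or in Case~1(a) of R6. Under R3, the other exit goes toward the inner vertex of a closed side. In Case~1(a), it goes from $(1,2)$ to $(0,2)$, which is adjacent to the cluster vertex $(-1,2)$. Both exits are then ordinary, and the total is at most $9+5+5$.

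Otherwise the arc is drawn on in R6. Case~1(c) would give $k\ge5$, so the arc is $[-3,1]$, and $L$ has an exit from $(-1,2)$ to $(0,2)$. If $(0,2)$ were the stem of a leading singleton $(0,3)$, then $(-3,2)$ would own nothing, by Lemma~\ref{lead}(b). If it were the stem of a leading singleton $(1,2)$, then $(0,0)$ would be an end, by Lemma~\ref{lead}(a). Both are false. So this exit is ordinary, and the total is at most $6+5+9$.
\end{proof}

\begin{lemma}\label{three}
A cluster $L$ with $k=3$ and $j=1$ ends with nonnegative charge.
\end{lemma}

\begin{proof}
The cluster starts with $24$ and has three exits.

\emph{Case A: $L$ pays for a pocket.} In the frame of the pocket, $L=\{(0,0),(1,0),(1,-1)\}$. A toll or tax needs the face $[-1,-1]$ to be an elbow, with $(-1,0)$ either private or a link to a singleton off that face. Neither is possible, so $L$ pays no toll or tax. If $L$ pays for two pockets, then $(2,0)$ is a hub, and the total is at most $2(9+3)$.

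Suppose that it pays for one. The exit at the center can carry only (E2), since the other extra payments need an end or an arc. Without (E2), the total is at most $9+3+3+9$. With (E2), the vertex $(2,1)$ lies on a poor triad. By the proof of Lemma~\ref{book}(d), the pocket payment is then made under R3. If it is $3$, the total is at most $3+3+6+9$. If it is $9$, then $(-2,1)$ is a singleton, so $(-2,0)\notin X$ and $(-1,-1)\in X$. The third exit then goes to $(0,-1)$ and is ordinary by Observation~\ref{ord}. The total is at most $9+3+6+6$.

\emph{Case B: $L$ pays a toll and pays for no pocket.} In the frame of R6, $L=\{(-1,2),(0,2),(1,2)\}$. It pays no tax, and the exit to $(1,1)$ together with the toll costs $9$. It suffices to show that one of the other two exits is ordinary, for then the total is at most $9+9+6$.

Suppose that both are leading. One goes to $(-2,2)$, and its singleton is $(-2,3)$, because $(-3,1)\in X$. If $(0,3)$ is private, then $(2,3)$ is a cluster vertex by Lemma~\ref{lead}(b). The last exit goes to $(2,2)$ and is then ordinary. Otherwise $(1,2)$ owns $(2,2)$, and the last exit goes to the stem $(0,3)$ of $(1,3)$. Lemma~\ref{lead}(b) then gives $(3,1)\in X$, although $(2,1)$ is a singleton. Both alternatives are contradictory.

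\emph{Case C: $L$ pays no toll and pays for no pocket.} With at most one leading exit, the total including a tax is at most $9+6+6+3$.

Any extra payment forces two ordinary exits. In (E1), the outer vertex has a second exit, to a vertex adjacent to the sponsor. In (E2), both sides of the cap are closed, and $L$ has exits toward both outer vertices. In (E3), neither singleton on the face lies on a poor triad. So with exactly two leading exits there is no extra payment, and the total is at most $9+9+3+3$.

With three leading exits, $L$ is critical and pays $27$ under R2. If it stops at Step~1, it collects $6$, which also covers a tax. Otherwise, in the frame of Lemma~\ref{crit}, both $(6,1)$ and $(7,2)$ are private. So $L$ pays no tax, and it collects $3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{torus}]
By Lemmas~\ref{others}, \ref{perfect}, \ref{large}, \ref{four}, and~\ref{three}, every final charge is nonnegative. The rules preserve the total charge, so $86|X|-36n^2\ge0$.
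\end{proof}

\section{Conclusions and Future Work}

Together with the code of Salo and T\"orm\"a~\cite{ST}, Theorem~\ref{main} places the least density of an identifying code in the hexagonal grid between $\frac{18}{43}$ and $\frac{53}{126}$. The length of the known interval falls from $\frac{17}{6930}\approx0.00245$ to $\frac{11}{5418}\approx0.00203$. We have not decided whether $\frac{53}{126}$ is optimal, and we do not claim that $\frac{18}{43}$ is attained.

The present rules leave no room for a better constant without further transfers. Replacing $18$ by a number $w$ in the initial charges would aim at the density $2w/(5w-4)$. Consider a hub surrounded by three caps, with their three crowns and the three triads between them. This configuration has nine singletons and total charge $w+3(w-12)-36=4w-72$, which is negative for $w<18$. A stronger bound must bring charge into it from outside.

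Several of our transfers depend on larger neighborhoods than the rule that gives $\frac{23}{55}$ in~\cite{St}. A natural next step is to apply Stolee's linear program with variables attached to leading exits, pockets, and crowns.

\end{document}
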